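\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\makeatletter
\renewcommand\paragraph{\@startsection{paragraph}{4}{\z@}{.4\baselineskip}{-\fontdimen2\font}{\normalfont\itshape}}
\makeatother
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\mdr}{mdr}
\DeclareMathOperator{\re}{Re}

\title[Invariant lines of real polynomial vector fields]{The number of invariant lines of real polynomial vector fields of degrees six, seven, nine and eleven}
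\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 34C05; Secondary 37F75, 37F10, 14N20, 52C30}
\keywords{Polynomial vector fields, invariant lines, real line arrangements, foliations, inflection divisor, critically fixed rational maps}

\begin{document}

\begin{abstract}
We prove that a real planar polynomial vector field of degree $n\ge6$ with finitely many invariant lines has at most $3n-3$ real invariant lines. Equality occurs in degrees six, seven, nine and eleven, where the maximal numbers are therefore $15$, $18$, $24$ and $30$. This solves the problem of Art\'es, Gr\"unbaum and Llibre in these four degrees; the maximum was known up to degree five. By a theorem of Panov, the bound reduces to the nonexistence of real foliations of degree $n$ with exactly $3n-1$ real invariant lines. We exclude these in two steps. First, one of the invariant lines of such a foliation carries a critically fixed rational map with just two noncritical fixed points, and one of the two has an integer multiplier. Second, no real map of degree at least four with real fixed points has these properties. No computer calculation is needed.
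\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{sec:intro}
Let $X=A\partial_x+B\partial_y$ be a vector field with $A,B\in\RR[x,y]$, of degree $n=\max\{\deg A,\deg B\}\ge2$. A line $\{\ell=0\}$ is \emph{invariant} if $\ell$ divides $X(\ell)$. Let $\alpha(n)$ be the largest number of real invariant lines of a field of degree $n$ which has only finitely many. In the 1980s it was conjectured that $\alpha(n)$ is $2n+1$ for even $n$ and $2n+2$ for odd $n$. This is correct in low degree: $\alpha(2)=5$, $\alpha(3)=8$ and $\alpha(4)=9$ \cite{Zha93,Sok96} (see also \cite{LV06} for the extremal cubic fields). Art\'es, Gr\"unbaum and Llibre \cite{AGL98} disproved the conjecture for $5\le n\le20$ and showed that
\[
 \alpha(5)=14,\qquad \alpha(n)\le3n-1 .
\]
They left open the determination of $\alpha(n)$ for $n\ge6$. As far as we know, no further value has been found since.

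\begin{theorem}[Upper bound]\label{thm:bound}
If $n=4$ or $n\ge6$, then $\alpha(n)\le3n-3$.
\end{theorem}

Reality is essential. The field $(x^n-x)\partial_x+(y^n-y)\partial_y$ has $3n-1$ complex invariant lines for every $n\ge2$. Over $\RR$, the bound of Theorem~\ref{thm:bound} is attained in four degrees beyond those treated before.

\begin{theorem}[Degrees six, seven, nine and eleven]\label{thm:values}
We have
\[
 \alpha(6)=15,\qquad\alpha(7)=18,\qquad\alpha(9)=24,\qquad\alpha(11)=30 .
\]
\end{theorem}

The new part of Theorem~\ref{thm:values} is the upper bound. The extremal fields come from classical simplicial arrangements, a source of examples which goes back to \cite{AGL98}; we construct them in Section~\ref{sec:examples} for completeness. We do not determine $\alpha(n)$ for $n=8$, $n=10$ or $n\ge12$ (Remark~\ref{rem:open}), and we obtain nothing new about $\limsup\alpha(n)/n$.

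\subsection{The projective and the dynamical statement}
After adding the line at infinity, Theorem~\ref{thm:bound} becomes a statement on foliations of $\PP^2$. A foliation of degree $n\ge1$ has at most $3n$ invariant lines \cite{Per01}. Those with exactly $3n$ are the reduced convex foliations of Mar\'in and Pereira \cite{MP13}.

\begin{theorem}[Real foliations]\label{thm:fol}
Let $\cF$ be a real foliation of degree $n\ge2$ with exactly $N$ real invariant lines.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $N=3n$, then $n\in\{2,3,5\}$.
\item If $N=3n-1$, then $n\le3$.
\end{enumerate}
\end{theorem}

Part (a) follows quickly from Panov's classification of real arrangements with the Hirzebruch property \cite{Pan18}. Part (b) is our main result. It rests on a property of \emph{critically fixed} rational maps, that is, maps which fix each of their critical points (see \cite{CGNPP15}).

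\begin{theorem}[No integer multiplier]\label{thm:mult}
Let $f$ be a real rational map of degree $n\ge4$ with $n+1$ distinct fixed points in $\PP^1(\RR)$. Suppose that the set of critical points of $f$ consists of exactly $n-1$ of these points. Then neither of the two other fixed points has a multiplier in $\{2,3,4,\dots\}$.
\end{theorem}

Theorem~\ref{thm:fol} also bounds the least degree $\mdr(\cA)$ of a nonzero Jacobian syzygy of a real line arrangement $\cA$.

\begin{corollary}[Real arrangements]\label{cor:mdr}
Let $\cA$ be an arrangement of $d$ real lines with maximal multiplicity $m$, and let $r=\mdr(\cA)$. If $r<d-m$ and $r\notin\{1,2,3,5\}$, then $d\le3r-2$.
\end{corollary}

\paragraph{Logical structure.}
Table~\ref{tab:structure} lists the cases in the proof of Theorem~\ref{thm:bound}. There $N$ counts the real invariant lines of the homogenized field, including the line at infinity.

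\begin{table}[ht]
\centering\small
\caption{The cases of Theorem~\ref{thm:bound}.}\label{tab:structure}
\begin{tabular}{@{}lll@{}}
\toprule
Homogenized field & Conclusion & Where\\\midrule
not saturated & $N\le3n-2$ & Proposition~\ref{prop:red}\\
saturated, $N=3n$ & $n\in\{2,3,5\}$ & Section~\ref{sec:line}\\
saturated, $N=3n-1$ & $n\le3$ & Sections~\ref{sec:residual} and~\ref{sec:maps}\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Methods.}
When $N=3n-1$, the inflection divisor consists of the invariant lines and one more line $L$. The foliation is tangent to $L$ at some point, and this point is a resonant singularity on an invariant line $H$. The line $H$ carries a critically fixed map, for which the resonance means that one multiplier is an integer.

Critically fixed maps were attached to the invariant lines of convex foliations by Bedrouni and Mar\'in \cite{BM18}. The local analysis of residual inflection lines, and the passage from a resonance to an integer multiplier, are due to Anghel and Stan \cite[Appendix~A]{AS26}. They exclude integer multipliers for a class of maps of degree seven by an exact computer enumeration \cite[Proposition~A.1]{AS26}.

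Two further arguments allow us to treat every degree. A centroid identity shows that $L$ is concurrent with all the lines meeting $H$ in a double point, which leaves only two noncritical fixed points (Lemma~\ref{lem:centroid}). The real maps of this kind are then handled by a polynomial identity and a length--area estimate.

\subsection{Notation}
Let $E=x\partial_x+y\partial_y+z\partial_z$. A \emph{homogeneous field} of degree $n$ is a derivation $\theta$ of $\CC[x,y,z]$, not a polynomial multiple of $E$, whose coefficients are forms of degree $n$. Its class modulo $E$ is a nonzero section of $T_{\PP^2}(n-1)$. If this section has finitely many zeros, $\theta$ is \emph{saturated} and defines a \emph{foliation} of degree $n$; the zeros are its \emph{singular points}. The foliation is \emph{real} if $\theta$ can be taken with real coefficients. A projective line $\{\ell=0\}$ is invariant if $\ell\mid\theta(\ell)$.

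For an arrangement $\cA$ we write $Q_\cA$ for its defining polynomial. A \emph{vertex} is a point on at least two lines of $\cA$, and a \emph{double point} lies on exactly two. The homogeneous part of degree $j$ of a polynomial or of a planar field is indicated by the subscript $j$. The sign $\doteq$ means equality up to a nonzero constant.

\paragraph{Organization.}
In Section~\ref{sec:red} we pass from vector fields to foliations. Section~\ref{sec:line} describes a foliation along an invariant line and settles the case $N=3n$. Section~\ref{sec:residual} constructs the critically fixed map when $N=3n-1$, and Section~\ref{sec:maps} proves Theorem~\ref{thm:mult}. The examples are in Section~\ref{sec:examples}, and the results are assembled in Section~\ref{sec:proof}.

\section{Reduction to foliations}\label{sec:red}

\subsection{The inflection polynomial}
The \emph{inflection polynomial} of a homogeneous field $\theta$ of degree $n$ is the form of degree $3n$
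\[
 F=\det\begin{pmatrix}x&y&z\\ \theta(x)&\theta(y)&\theta(z)\\ \theta^2(x)&\theta^2(y)&\theta^2(z)\end{pmatrix}.
\]
It does not change when $hE$ is added to $\theta$, for $h$ a homogeneous rational function of degree $n-1$. Taking $h=-\theta(z)/z$, we obtain in the chart $z=1$ a polynomial field $X=A\partial_x+B\partial_y$, and $F$ becomes
\begin{equation}\label{eq:D}
 D=A\,X(B)-B\,X(A)=A^2B_x+AB(B_y-A_x)-B^2A_y .
\end{equation}
If the origin is a zero of $X$ with linear part $J$, then $D$ vanishes there to order at least two, and
\begin{equation}\label{eq:D2}
 D_2=\det(J\xi,J^2\xi)=\det J\cdot\det(\xi,J\xi),\qquad\xi=(x,y)^{\mathsf t}.
\end{equation}
The next lemma is well known \cite{Per01,MP13}.

\begin{lemma}\label{lem:F}
For a foliation of degree $n\ge1$ the form $F$ is nonzero, and every invariant line is a component of $\{F=0\}$.
\end{lemma}
\begin{proof}
If $\{z=0\}$ is invariant, then $z$ divides the last column of the determinant.

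Suppose $F=0$. Then all leaves are straight, so there are infinitely many invariant lines. Any two of them meet in a singular point, so infinitely many pass through one singular point $p$. The form $\det(p,E,\theta)$ vanishes on all of these, hence identically. Thus the foliation is the pencil of lines through $p$, which has degree zero.
\end{proof}

\subsection{Common factors}
\begin{proposition}\label{prop:red}
Let $\theta$ be a real homogeneous field of degree $n$, and let $\cA$ be a set of $d$ real invariant lines of $\theta$. One of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The field $\theta$ has infinitely many real invariant lines, and at least $d-n$ lines of $\cA$ are concurrent.
\item The field $\theta$ has finitely many invariant lines and is not saturated, and $d\le3n-2$.
\item The field $\theta$ has finitely many invariant lines and is saturated, $n\ge1$ and $d\le3n$.
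\end{enumerate}
\end{proposition}
\begin{proof}
Dividing the section of $T_{\PP^2}(n-1)$ by the equation of its zero divisor, write $\theta=g\theta'+hE$. Here $g$ is a real form of degree $e$, and $\theta'$ is real and saturated of degree $n-e$. A line is invariant for $\theta$ exactly when it is invariant for $\theta'$ or its equation divides $g$.

If $e=n$, then $\theta'$ is constant and its invariant lines are the lines through a real point. This gives (i). If $e<n$, Lemma~\ref{lem:F} shows that $\theta$ has at most $3(n-e)+e=3n-2e$ invariant lines. This gives (ii) for $e\ge1$ and (iii) for $e=0$.
\end{proof}

\section{Restriction to an invariant line}\label{sec:line}

In this section $\cF$ is a real foliation of degree $n\ge2$, $\cA$ is the set of its real invariant lines, and $H\in\cA$. Choose real coordinates in which $H$ is the line at infinity. Then
\[
 X=X_n+X_{n-1}+\dots+X_0,\qquad X_n=a\partial_x+b\partial_y ,
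\]
and $D$ is the dehomogenization of $F/z$. Put
\[
 T=xb-ya,\qquad W=\det(\partial_xX_n,\partial_yX_n)=a_xb_y-a_yb_x .
\]
These binary forms have degrees $n+1$ and $2n-2$. In the coordinates $(t,u)=(y/x,z/x)$ the foliation is given by
\begin{equation}\label{eq:chart}
 \dot t=T(1,t)+O(u),\qquad\dot u=-u\,a(1,t)+O(u^2).
\end{equation}
In particular the zeros of $T$ are the singular points on $H$, and $T\ne0$.

If $M$ is the Jacobian matrix of $X_n$, then $nX_n=M\xi$ by Euler's identity. Therefore
\begin{equation}\label{eq:TW}
 D_{3n-1}=\det(X_n,MX_n)=\tfrac1n\,\det M\cdot\det(\xi,X_n)=\tfrac1n\,TW
\end{equation}
(compare \cite{BM18,AS26}).

For $q\in H$ let $\beta_q$ be a linear form in $x,y$ vanishing at $q$. If $q$ is a vertex, let $\mu_q\ge1$ be the number of lines of $\cA\setminus\{H\}$ through $q$. Products and sums over $q$ run over the vertices on $H$.

\begin{lemma}\label{lem:div}
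Let $q$ be a vertex on $H$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\beta_q^{\mu_q}$ divides $X_n(\beta_q)$, and $\beta_q$ divides $T$.
\item $\beta_q^{\mu_q-1}$ divides the determinant of any two of the fields $\partial_xX_n$, $\partial_yX_n$, $X_{n-1}$. In particular it divides $W$.
\item If $a$ and $b$ both vanish at $q$, then $\beta_q^{\mu_q}$ divides $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
After a linear change of coordinates, $\beta_q=y$. Write $\mu=\mu_q$. The polynomial $B=X(y)$ is divisible by a product $\prod_{j=1}^\mu(y-\gamma_j)$, and the quotient has degree at most $n-\mu$. Hence $y^\mu\mid B_n=b$ and $y^{\mu-1}\mid B_{n-1}$. This proves (a). The second components $b_x$, $b_y$, $B_{n-1}$ of the three fields are divisible by $y^{\mu-1}$, which proves (b). In (c) we have $y\mid a_x$, $y^{\mu-1}\mid b_y$ and $y^\mu\mid b_x$.
\end{proof}

We use Panov's theorem \cite[Theorem~1.1]{Pan18} in the following form: \emph{if an arrangement of $3n$ lines in $\PP^2(\RR)$ has exactly $n+1$ vertices on each line, then $n\in\{1,2,3,5\}$.} The four arrangements are the reflection arrangements of types $A_1^3$, $A_3$, $B_3$ and $H_3$.

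\begin{proof}[Proof of Theorem~\ref{thm:fol}\textup{(a)}]
Here $F\doteq Q_\cA$, so \eqref{eq:TW} gives $TW\doteq\prod_q\beta_q^{\mu_q}$ for every $H\in\cA$. By Lemma~\ref{lem:div}, $\prod_q\beta_q$ divides $T$ and $\prod_q\beta_q^{\mu_q-1}$ divides $W$. Hence $T\doteq\prod_q\beta_q$, and $H$ has exactly $n+1$ vertices. Panov's theorem applies.
\end{proof}

\section{The residual line}\label{sec:residual}

We keep the notation of Section~\ref{sec:line} and assume that $|\cA|=3n-1$ and $n\ge3$. By Lemma~\ref{lem:F}, the quotient $F/Q_\cA$ is a nonzero real linear form. Its zero set $L$ is the \emph{residual line}.

\subsection{Singular points on the residual line}
The three lemmas of this subsection adapt \cite[Proposition~A.3 and Lemma~A.23]{AS26} to our situation. We include their proofs.

\begin{lemma}\label{lem:notinv}
The line $L$ is not invariant.
\end{lemma}
\begin{proof}
Otherwise $L\in\cA$, because $L$ is real. Take $H=L$. Then $z^2\mid F$, so $W=0$ by \eqref{eq:TW}. Thus $a$ and $b$ are linearly dependent, and $X_n=hv$ with $h$ a nonzero form of degree $n$ and $v$ a constant vector.

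Let $q_0\in H$ be the direction of $v$. By Lemma~\ref{lem:div}(a), $\beta_q^{\mu_q}\mid h$ for every vertex $q\ne q_0$. So at most $n$ lines of $\cA$ miss $q_0$. The polynomial $X(\beta_{q_0})$ has degree at most $n-1$. It is nonzero, since not all lines through $q_0$ are invariant. So at most $n-1$ lines of $\cA\setminus\{H\}$ contain $q_0$. This gives $3n-2\le2n-1$, which is false.
\end{proof}

\begin{lemma}[Resonance]\label{lem:res}
Let $p\in L$. Choose affine coordinates centred at $p$ with $L=\{y=0\}$, and let $\nu$ be the order of $B(x,0)$ at $0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\nu\ge1$, then $p$ is a singular point.
\item If $p$ is singular with linear part $\operatorname{diag}(\lambda_1,\lambda_2)$ and $\lambda_1\ne0$, then $\nu\ge2$ and $\lambda_2=(1-\nu)\lambda_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:notinv}, $\nu$ is finite. Write $B(x,0)=cx^\nu+\cdots$ with $c\ne0$, and recall that $D(x,0)=0$.

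(a) If $A(0,0)\ne0$, the first term on the right of \eqref{eq:D} has order $\nu-1$ along $L$, and the other two have order at least $\nu$. This is impossible.

(b) Since the linear part is diagonal, $\nu\ge2$. The coefficient of $x^{\nu+1}$ in $D(x,0)$ is then $c\lambda_1(\nu\lambda_1+\lambda_2-\lambda_1)$, and it must vanish.
\end{proof}

\begin{lemma}\label{lem:novertex}
The line $L$ contains no vertex of $\cA$.
\end{lemma}
\begin{proof}
Let $q\in L$ be a vertex. It is a singular point; let $J$ be the linear part there. The direction of each invariant line through $q$ is an eigendirection of $J$. If there are at least three such lines, $J$ is scalar. If there are two, $J$ is diagonalizable and $D$ has order three, so by \eqref{eq:D2} either $J$ is scalar or exactly one eigenvalue vanishes. A nonzero scalar $J$ contradicts Lemma~\ref{lem:res}(b).

Suppose $J=0$, and let $H\in\cA$ pass through $q$. By \eqref{eq:chart}, $\beta_q^2\mid T$ and both $a$ and $b$ vanish at $q$. Lemma~\ref{lem:div}(c) then gives $\beta_q^{\mu_q+2}\mid TW$. But by \eqref{eq:TW} the order of $TW$ at $q$ is $\mu_q+1$, the number of components of $\{F=0\}$ through $q$ other than $H$.

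It remains that $q$ is a double point with exactly one zero eigenvalue. Taking the two invariant lines as axes, write $X=xg\partial_x+yh\partial_y$ with $g(0)=\lambda\ne0$ and $h(0)=0$. Then
\[
 \frac D{xy}=gh(h-g)+g\,X(h)-h\,X(g),
\]
whose linear part is $-\lambda^2h_y(0)\,y$. This should be a nonzero multiple of the equation of $L$. Hence $L$ is the invariant line $\{y=0\}$, contrary to Lemma~\ref{lem:notinv}.
\end{proof}

\subsection{A critically fixed map}
The following proposition is the counterpart of \cite[Lemma~A.25]{AS26}.

\begin{proposition}\label{prop:map}
There is a line $H\in\cA$ with the following properties, where $p=H\cap L$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $T\doteq\beta_p\prod_q\beta_q$ and $W\doteq\prod_q\beta_q^{\mu_q-1}$.
\item The map $f=[a:b]\colon H\to H$ is real of degree $n$. Its fixed points are $p$ and the $n$ vertices on $H$. Its critical points are the vertices on $H$ which are not double points.
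\item The multiplier of $f$ at $p$ is an integer $\nu\ge2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\ell$ be the equation of $L$. The restriction of $\theta(\ell)$ to $L$ is a nonzero form of degree $n$, so it has a zero $p\in L$. By Lemma~\ref{lem:res}(a), $p$ is singular. Hence $F$ has order at least two at $p$, and $p$ lies on a line $H\in\cA$. In particular $p$ is real. By Lemma~\ref{lem:novertex}, $p$ is not a vertex.

By \eqref{eq:TW}, $TW\doteq\beta_p\prod_q\beta_q^{\mu_q}$. The form $T$ vanishes at $p$ and at the vertices, and $\prod_q\beta_q^{\mu_q-1}$ divides $W$. This proves (a).

A common zero of $a$ and $b$ is a zero of $T$, and also of $W$ because $M\xi=nX_n$. By (a) it cannot be $p$, and by (a) and Lemma~\ref{lem:div}(c) it cannot be a vertex. So $f$ has degree $n$. Its divisor of fixed points is given by $T$ and its ramification divisor by $W$. This proves (b).

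At $p$ the quadratic part of $D$ is a nonzero multiple of the product of the equations of $L$ and $H$. By \eqref{eq:D2}, the linear part of the field is invertible, with eigendirections $L$ and $H$. Let $\lambda_1$ and $\lambda_2$ be the corresponding eigenvalues. Lemma~\ref{lem:res}(b) gives $\lambda_2/\lambda_1=1-\nu$ for an integer $\nu\ge2$. On the other hand, $T(1,t)=a(1,t)\bigl(f(t)-t\bigr)$, so \eqref{eq:chart} gives $\lambda_2/\lambda_1=1-f'(p)$. This proves (c).
\end{proof}

\subsection{The centroid identity}
The first step below uses that the partial derivatives of $X_n$ form a basis of a module of multiderivations. This device is familiar in the theory of multiarrangements \cite{Yos02,Abe13}.

\begin{lemma}\label{lem:centroid}
Let $H$ be as in Proposition~\ref{prop:map}. There is a point $O\in L\setminus H$ which lies on every line of $\cA\setminus\{H\}$ meeting $H$ in a double point.
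\end{lemma}
\begin{proof}
The determinants $\det(X_{n-1},\partial_xX_n)$ and $\det(X_{n-1},\partial_yX_n)$ are forms of degree $2n-2$. By Lemma~\ref{lem:div}(b) and Proposition~\ref{prop:map}(a) they are divisible by $W$, so they are constant multiples of $W$. Cramer's rule gives
\[
 X_{n-1}=\xi_1\,\partial_xX_n+\xi_2\,\partial_yX_n,\qquad\xi_1,\xi_2\in\RR .
\]
Take $O=(-\xi_1,-\xi_2)$ as the new origin. Then $X_{n-1}=0$. Every term of degree $3n-2$ in \eqref{eq:D} involves $X_{n-1}$, so $D_{3n-2}=0$.

The polynomial $D$ is a product of $3n-1$ affine linear factors:
\[
 D\doteq(\beta_p-\gamma)\prod_q\prod_{j=1}^{\mu_q}(\beta_q-\gamma_{q,j}),
\]
where the first factor defines $L$. Consequently
\[
 0=-\frac{D_{3n-2}}{D_{3n-1}}=\frac\gamma{\beta_p}+\sum_q\frac{\gamma_{q,1}+\dots+\gamma_{q,\mu_q}}{\beta_q}.
\]
The denominators are pairwise nonproportional, so every numerator vanishes. In particular $\gamma=0$, and $\gamma_{q,1}=0$ whenever $\mu_q=1$.
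\end{proof}

\begin{corollary}\label{cor:two}
The line $H$ contains exactly one double point. Thus $f$ has exactly $n-1$ critical points.
\end{corollary}
\begin{proof}
If $H$ had two double points, then $O$ would be a vertex on $L$, contrary to Lemma~\ref{lem:novertex}. If it had none, all $n$ vertices would be critical. The fixed point formula $\sum1/(1-f')=1$ \cite[Theorem~12.4]{Mil06} would then give $n-1/(\nu-1)=1$, which is impossible for $n\ge3$ and $\nu\ge2$.
\end{proof}

\section{Real critically fixed maps with two noncritical fixed points}\label{sec:maps}

\subsection{A length--area estimate}
Let $f$ be critically fixed, and let $c$ be a critical point of local degree $\mu$. The immediate basin of $c$ contains no other critical point. It therefore has a \emph{B\"ottcher parametrization}: a conformal isomorphism $\phi$ from the unit disc onto the basin with $f(\phi(s))=\phi(s^\mu)$ \cite[Theorem~9.3]{Mil06}. We need the following case of the Pommerenke--Levin--Yoccoz inequality \cite{Pom86,Lev91,Pet93}. We give the proof because strictness matters.

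\begin{lemma}\label{lem:PLY}
Let $f$ be critically fixed with at least three critical points, and let $p$ be a fixed point with real multiplier $\nu>1$. Let $c_+\ne c_-$ be critical points of local degrees $\mu_\pm$. Suppose that they have B\"ottcher parametrizations with $\phi_\pm(s)\to p$ as $s\to1$ in $(0,1)$. Then
\[
 \frac1{\log\mu_+}+\frac1{\log\mu_-}<\frac2{\log\nu}.
\]
\end{lemma}
\begin{proof}
Let $\kappa$ be a linearizing coordinate near $p$, so that $\kappa(p)=0$ and $\kappa\circ f=\nu\kappa$. Fix one sign and omit it. On the half-plane $\re\tau>0$ put $\psi(\tau)=\phi(e^{-\tau})$; then $f(\psi(\tau))=\psi(\mu\tau)$.

The functions $\psi(\tau/\mu^j)$, $j\ge0$, omit the other basins and so form a normal family. They tend to $p$ on the positive axis, hence locally uniformly. Therefore
\[
 \Psi(\tau)=\nu^j\kappa\bigl(\psi(\tau/\mu^j)\bigr)\qquad(j\text{ large})
\]
does not depend on $j$. It is a holomorphic map to $\CC^*$ with $\Psi(\mu\tau)=\nu\Psi(\tau)$. If $\Psi(\tau)=\Psi(\tau')$, then $(\tau-\tau')/\mu^j\in2\pi i\ZZ$ for all large $j$, so $\tau=\tau'$. Hence $\Psi$ embeds the annulus $\{\re\tau>0\}/\mu^{\ZZ}$ in the torus $\CC^*/\nu^{\ZZ}$.

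Give the torus the metric $|du/u|$, of area $2\pi\log\nu$. For $|\vartheta|<\pi/2$, the path $\Psi(e^{s+i\vartheta})$, $0\le s\le\log\mu$, has length at least $\log\nu$. By the Cauchy--Schwarz inequality, the image of the annulus has area at least $\pi(\log\nu)^2/\log\mu$.

Via $\kappa$, the points of this image are represented by points near $p$ which are attracted to $c$. So the images for the two signs are disjoint. The basin of a third critical point accumulates at $p$, because $p$ lies in the Julia set \cite[Corollary~4.12]{Mil06}. It gives a nonempty open subset of the torus disjoint from both images. Comparing areas proves the lemma.
\end{proof}

\subsection{A polynomial identity}
From now on $f$ satisfies the hypotheses of Theorem~\ref{thm:mult}, and we suppose that one of the two noncritical fixed points has an integer multiplier $\nu\ge2$. Choose a real coordinate $t$ in which this point is $0$ and the other one is $\infty$. Let $c_1,\dots,c_{n-1}\in\RR\setminus\{0\}$ be the critical points and $\mu_1,\dots,\mu_{n-1}\ge2$ their local degrees. The Riemann--Hurwitz formula says
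\begin{equation}\label{eq:RH}
 \sum_i(\mu_i-3)=0 .
\end{equation}

Put $w=1/(\nu-1)\in(0,1]$. All fixed points are simple, so comparison of residues gives
\[
 g(t):=\frac1{t-f(t)}=-\frac wt+\sum_i\frac1{t-c_i}.
\]
Both sides vanish at infinity. Let $S=g'+g^2$. Since $f=t-1/g$, we have $f'=S/g^2$, so $S$ has order $\mu_i-3$ at $c_i$.

Write $P(t)=\prod_i(1-t/c_i)=\sum_jp_jt^j$. Then $g=Y'/Y$ and $S=Y''/Y$ for $Y=t^{-w}P$, and hence
\[
 t^2PS=\sum_{j=0}^{n-1}(j-w)(j-w-1)\,p_jt^j .
\]
This polynomial has constant term $w(w+1)$ and vanishes to order $\mu_i-2$ at $c_i$. By \eqref{eq:RH} these orders add up to $n-1$. Therefore
\begin{equation}\label{eq:identity}
 \sum_{j=0}^{n-1}(j-w)(j-w-1)\,p_jt^j=w(w+1)\prod_i(1-t/c_i)^{\mu_i-2}.
\end{equation}
In particular $S$ has no zero or pole in $\RR\setminus\{0,c_1,\dots,c_{n-1}\}$.

Put $s_k=\sum_ic_i^{-k}$ and $\sigma_k=\sum_i(\mu_i-2)c_i^{-k}$. The coefficients of $t$ and $t^2$ in \eqref{eq:identity} give
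\begin{equation}\label{eq:moments}
 \sigma_1=\frac{w-1}{w+1}\,s_1,\qquad
 \sigma_1^2-\sigma_2=\frac{(2-w)(1-w)}{w(w+1)}\,(s_1^2-s_2).
\end{equation}

\begin{lemma}\label{lem:side}
Suppose that the positive critical points are $c_1<\dots<c_k$, with $k\ge1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $k=1$, then $\mu_1$ is odd. If $k\ge2$, then $\mu_1$ and $\mu_k$ are even and $\mu_2,\dots,\mu_{k-1}$ are odd.
\item The point $c_1$ has a B\"ottcher parametrization with $\phi(s)\to0$ as $s\to1$ in $(0,1)$.
\end{enumerate}
The same holds for the negative critical points, ordered by absolute value.
\end{lemma}
\begin{proof}
(a) Near $0$ we have $S\sim w(w+1)/t^2$, and near infinity $S\sim(n-1-w)(n-2-w)/t^2$. So $S>0$ on $(0,c_1)$ and on $(c_k,\infty)$. On $(c_i,c_{i+1})$ the function $g$ passes from $+\infty$ to $-\infty$, so it has a zero at which $g'\le0$. There $S\le0$, and hence $S<0$ on the whole interval. Since $S$ has order $\mu_i-3$ at $c_i$, this gives the parities.

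(b) The function $g$ tends to $-\infty$ at both ends of $(0,c_1)$. If it vanished in this interval, then at its largest zero we would have $S=g'\le0$. So $g<0$ there. Thus $f$ has no pole in $[0,c_1]$, and $f(t)>t$ and $f'(t)>0$ on $(0,c_1)$. It follows that $f$ maps $(0,c_1)$ to itself and that this interval lies in the immediate basin of $c_1$.

Near $c_1$ we have $c_1-f(t)\sim C(c_1-t)^{\mu_1}$ with $C>0$. Choose $\phi$ with $\phi'(0)=-C^{-1/(\mu_1-1)}$. As $\phi$ is determined by this real derivative, it commutes with complex conjugation. So $\phi^{-1}$ is real and injective on $(0,c_1]$, and positive on $(0,c_1)$. It tends to $1$ as $t\to0$, because $0$ is not in the basin. This proves (b).

For the negative critical points, conjugate $f$ by $t\mapsto-t$.
\end{proof}

\subsection{Exclusion of the integer multipliers}
\begin{proof}[Proof of Theorem~\ref{thm:mult}]
The weights $\mu_i-2$ are nonnegative with sum $n-1$, so $\sigma_2>0$. If $\nu=2$, then $w=1$ and \eqref{eq:moments} gives $\sigma_1=\sigma_2=0$. Hence $\nu\ge3$ and $w<1$.

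If all $c_i$ had the same sign, then $s_1$ and $\sigma_1$ would be nonzero of that sign, contrary to the first equation of \eqref{eq:moments}. So there are critical points on both sides of $0$. Let $c_+$ and $c_-$ be the nearest ones, with local degrees $\mu_\pm$. There are $n-1\ge3$ critical points, so Lemmas~\ref{lem:side}(b) and~\ref{lem:PLY} give
\begin{equation}\label{eq:ply}
 \frac1{\log\mu_+}+\frac1{\log\mu_-}<\frac2{\log\nu}.
\end{equation}

By Lemma~\ref{lem:side}(a), at most four of the $\mu_i$ are equal to $2$. By \eqref{eq:RH}, every $\mu_i$ is therefore at most $7$. Since
\[
 \frac1{\log2}+\frac1{\log7}>1.9>\frac2{\log3},
\]
inequality \eqref{eq:ply} forces $\mu_+\ge3$ and $\mu_-\ge3$.

Consider one side of $0$, with local degrees $\mu_1,\dots,\mu_k$ listed away from $0$. If $k=1$, then $\mu_1-3\ge0$. If $k\ge2$, Lemma~\ref{lem:side}(a) gives $\mu_1\ge4$, $\mu_k\ge2$ and $\mu_i\ge3$ in between. In both cases the side contributes a nonnegative amount to \eqref{eq:RH}. So both sides contribute zero, and on each side the sequence of local degrees is
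\begin{equation}\label{eq:pattern}
 (3)\qquad\text{or}\qquad(4,3,\dots,3,2),
\end{equation}
where the second sequence may contain no $3$. In particular $\mu_\pm\le4$, and \eqref{eq:ply} gives $\nu<4$.

It remains that $\nu=3$ and $w=\frac12$. Now \eqref{eq:moments} reads $\sigma_1=-s_1/3$ and $\sigma_1^2-\sigma_2=s_1^2-s_2$. Hence
\[
 \sum_i\frac{\mu_i-3}{c_i^2}=\sigma_2-s_2=-\frac89\,s_1^2\le0 .
\]
By \eqref{eq:pattern}, a side with one critical point contributes $0$ to this sum, and a side with $k\ge2$ critical points contributes $c_1^{-2}-c_k^{-2}>0$. As $n-1\ge3$, at least one side is of the second kind. This is a contradiction.
\end{proof}

\begin{remark}
The hypothesis $n\ge4$ is needed: the map $t\mapsto t^3$ has multiplier $3$ at $\pm1$. The sequences \eqref{eq:pattern} do occur with nonintegral multipliers. Let $\varphi$ be the golden ratio. Then \eqref{eq:identity} holds for $w=\varphi^{-2}$ and $P=(1-t^2)(1-\varphi^{-6}t^2)$, with right-hand side $w(w+1)(1-t^2)^2$. The resulting map has degree five, local degrees $(4,2)$ on both sides, and multiplier $(5+\sqrt5)/2\in(3,4)$ at $0$.
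\end{remark}

\section{Degrees six, seven, nine and eleven}\label{sec:examples}

\begin{proposition}\label{prop:examples}
For $n\in\{6,7,9,11\}$ we have $\alpha(n)\ge3n-3$.
\end{proposition}
\begin{proof}
\emph{Degrees six, seven and nine.} Put $m=n-1$, $\zeta=x+iy$, $\rho=x^2+y^2$ and $C_j=\re\zeta^j$. Consider the real field of degree $n$
\[
 \dot\zeta=\bigl(U(\rho)+c\,C_m\bigr)\zeta+V(\rho)\,\bar\zeta^{\,m-1}
\]
with the following data.
\begin{center}\small
\begin{tabular}{@{}cllcl@{}}\toprule
$m$&$U$&$V$&$c$&invariant lines\\\midrule
$5$&$5\rho^2-20\rho+8$&$5$&$-1$&$x^2-x-1=0$\\
$6$&$70\rho^2-336\rho+288$&$\rho-28$&$5$&$x^2=1$ and $y^2=3$\\
$8$&$21\rho^4-336\rho^3+1344\rho^2-1536\rho+512$&$4\rho-48$&$7$&$x^4-4x^2+2=0$\\\bottomrule
\end{tabular}
\end{center}

To check the last column, use $\dot x=(U+cC_m)x+VC_{m-1}$ and
\begin{align*}
 C_4&=8x^4-8x^2\rho+\rho^2,\\
 C_5&=16x^5-20x^3\rho+5x\rho^2,\\
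 C_6&=32x^6-48x^4\rho+18x^2\rho^2-\rho^3,\\
 C_7&=64x^7-112x^5\rho+56x^3\rho^2-7x\rho^3,\\
 C_8&=128x^8-256x^6\rho+160x^4\rho^2-32x^2\rho^3+\rho^4 .
\end{align*}
For $m=5$ one finds
\[
 \dot x=(x^2-x-1)\bigl(-5\rho^2+20\rho x(x+1)-8x(2x^3+2x^2-x+1)\bigr).
\]
For $m=6$, the values of $\dot x/x$ at $x^2=1$ and of $\dot y/y$ at $y^2=3$ are
\begin{gather*}
 U+5(32-48\rho+18\rho^2-\rho^3)+V(16-20\rho+5\rho^2)=0,\\
 U-5(864-432\rho+54\rho^2-\rho^3)-V(144-60\rho+5\rho^2)=0 .
\end{gather*}
For $m=8$ we have, modulo $x^4-4x^2+2$,
\begin{align*}
 C_8&\equiv-32(\rho-4)^2(\rho-12)\,x^2+\rho^4-320\rho^2+2048\rho-3584,\\
 C_7/x&\equiv56(\rho-4)^2x^2-7\rho^3+224\rho-512,
\end{align*}
so that $\dot x/x=U+7C_8+VC_7/x\equiv0$.

Each field is equivariant under the dihedral group of order $2m$, so the $m$ mirrors are invariant. The lines in the table generate two further orbits of $m$ lines, each consisting of tangents to a circle centred at the origin. This gives $3m=3n-3$ real invariant lines. The origin lies on $m$ of them, and any other point of $\PP^2$ on at most $1+2+2\le m$. Since $3m-n>m$, case (i) of Proposition~\ref{prop:red} does not occur for the homogenized field. So there are only finitely many invariant lines.

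\emph{Degree eleven.} The restriction of an irreducible Coxeter arrangement with exponents $e_1\le\dots\le e_l$ to one of its hyperplanes is free with exponents $e_1,\dots,e_{l-1}$ \cite{OST87}. The exponents of $H_4$ are $1,11,19,29$. Its restriction is therefore an arrangement of $1+11+19=31$ real projective lines which are invariant under a real homogeneous field of degree $11$.

A proper parabolic subgroup of $H_4$ has at most $15$ reflections, so fewer than $20=31-11$ of these lines are concurrent. By Proposition~\ref{prop:red} the field has finitely many invariant lines. Placing one of the $31$ lines at infinity gives a real planar field of degree at most $11$ with at least $30$ real invariant lines. Its degree is exactly $11$, since degree at most $10$ allows at most $29$ affine lines by the same proposition.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:fol}\textup{(b)}]
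Suppose $N=3n-1$ and $n\ge4$. By Proposition~\ref{prop:map}(b) and Corollary~\ref{cor:two}, the map $f$ satisfies the hypotheses of Theorem~\ref{thm:mult}. By Proposition~\ref{prop:map}(c), its noncritical fixed point $p$ has an integer multiplier $\nu\ge2$. This contradicts that theorem.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:bound} and~\ref{thm:values}]
Let $X$ be a real field of degree $n$, with $n=4$ or $n\ge6$, which has exactly $k<\infty$ real invariant lines. Homogenizing its two coefficients gives a real homogeneous field $\theta$ of degree $n$ with $\theta(z)=0$. It has exactly $N=k+1$ real invariant lines, so we are in case (ii) or (iii) of Proposition~\ref{prop:red}. In case (ii), $N\le3n-2$. In case (iii), $N\le3n$, and Theorem~\ref{thm:fol} excludes $N=3n$ and $N=3n-1$. Hence $k\le3n-3$. This proves Theorem~\ref{thm:bound}. Together with Proposition~\ref{prop:examples} it gives Theorem~\ref{thm:values}.
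\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mdr}]
The Jacobian syzygies of degree $r$ are the solutions of a real linear system. So there is a nonzero real derivation $\theta$ of degree $r$ with $\theta(Q_\cA)=0$. It is not a multiple of $E$, and all lines of $\cA$ are invariant. Case (i) of Proposition~\ref{prop:red} would give $m\ge d-r$. In case (ii) there is nothing to prove. In case (iii) we have $r=4$ or $r\ge6$, and Theorem~\ref{thm:fol} gives $d\le3r-2$.
\end{proof}

\begin{remark}\label{rem:open}
Homogenize an extremal field of degree $n$ and move a real non-invariant line to infinity. The resulting planar field has degree $n+1$, so $\alpha(n+1)\ge\alpha(n)+1$. In the first three degrees which remain open we therefore have
\[
 19\le\alpha(8)\le21,\qquad25\le\alpha(10)\le27,\qquad31\le\alpha(12)\le33 .
\]
\end{remark}

\begin{thebibliography}{99}
\bibitem{Abe13} T.~Abe, \emph{Chambers of $2$-affine arrangements and freeness of $3$-arrangements}, J. Algebraic Combin. \textbf{38} (2013), 65--78.
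\bibitem{AS26} C.~Anghel and R.~Stan, \emph{Generic splitting types and Terao's conjecture for seventeen and eighteen lines}, arXiv preprint, November 2026.
\bibitem{AGL98} J.~C.~Art\'es, B.~Gr\"unbaum and J.~Llibre, \emph{On the number of invariant straight lines for polynomial differential systems}, Pacific J. Math. \textbf{184} (1998), 207--230.
\bibitem{BM18} S.~Bedrouni and D.~Mar\'in, \emph{Tissus plats et feuilletages homog\`enes sur $\PP^2_\CC$}, Bull. Soc. Math. France \textbf{146} (2018), 479--516.
\bibitem{CGNPP15} K.~Cordwell, S.~Gilbertson, N.~Nuechterlein, K.~M.~Pilgrim and S.~Pinella, \emph{On the classification of critically fixed rational maps}, Conform. Geom. Dyn. \textbf{19} (2015), 51--94.
\bibitem{Lev91} G.~M.~Levin, \emph{On Pommerenke's inequality for the eigenvalues of fixed points}, Colloq. Math. \textbf{62} (1991), 167--177.
\bibitem{LV06} J.~Llibre and N.~Vulpe, \emph{Planar cubic polynomial differential systems with the maximum number of invariant straight lines}, Rocky Mountain J. Math. \textbf{36} (2006), 1301--1373.
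\bibitem{MP13} D.~Mar\'in and J.~V.~Pereira, \emph{Rigid flat webs on the projective plane}, Asian J. Math. \textbf{17} (2013), 163--191.
\bibitem{Mil06} J.~Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Ann. of Math. Stud. 160, Princeton University Press, 2006.
\bibitem{OST87} P.~Orlik, L.~Solomon and H.~Terao, \emph{On Coxeter arrangements and the Coxeter number}, Complex analytic singularities, Adv. Stud. Pure Math. 8, North-Holland, 1987, 461--477.
\bibitem{Pan18} D.~Panov, \emph{Real line arrangements with the Hirzebruch property}, Geom. Topol. \textbf{22} (2018), 2697--2711.
\bibitem{Per01} J.~V.~Pereira, \emph{Vector fields, invariant varieties and linear systems}, Ann. Inst. Fourier \textbf{51} (2001), 1385--1405.
\bibitem{Pet93} C.~L.~Petersen, \emph{On the Pommerenke--Levin--Yoccoz inequality}, Ergodic Theory Dynam. Systems \textbf{13} (1993), 785--806.
\bibitem{Pom86} Ch.~Pommerenke, \emph{On conformal mapping and iteration of rational functions}, Complex Variables Theory Appl. \textbf{5} (1986), 117--126.
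\bibitem{Sok96} J.~Sokulski, \emph{On the number of invariant lines for polynomial vector fields}, Nonlinearity \textbf{9} (1996), 479--485.
\bibitem{Yos02} M.~Yoshinaga, \emph{The primitive derivation and freeness of multi-Coxeter arrangements}, Proc. Japan Acad. Ser. A \textbf{78} (2002), 116--119.
\bibitem{Zha93} Zhang Xikang, \emph{Number of integral lines of polynomial systems of degree three and four}, J. Nanjing Univ. Math. Biquart. \textbf{10} (1993), 209--212.
\end{thebibliography}

\end{document}
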